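\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
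\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gitq}{/\!/}
\newcommand{\one}{\mathbf{1}}

\title[Hilbert's fourteenth problem and quivers with multiplicities]{Hilbert's fourteenth problem for representations of quivers with multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the invariants of products of special linear groups over $\CC[\epsilon]/(\epsilon^{m+1})$ acting on quiver representations over this ring. For every $m\geq 1$ and every connected quiver with at least three vertices, we prove that these algebras are finitely generated for all rank vectors if and only if the quiver is Dynkin or Euclidean, in which case we give generators. For every wild quiver we also prove that, already over the dual numbers, King's semi-invariants include essentially new generators of every weight as the rank vector varies.
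\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

King \cite{King} constructs moduli spaces of representations of a quiver $Q$ of dimension vector $d$ from the algebra of semi-invariants
\[
\SI(Q,d)=\CC[\Rep(Q,d)]^{S_d},\qquad S_d=\prod_{i\in Q_0}\SL_{d_i}\ \subseteq\ G_d=\prod_{i\in Q_0}\GL_{d_i}.
\]
Two facts make this algebra usable. It is finitely generated, by Hilbert's theorem, and it is generated by determinants of one uniform kind \cite{DW,DZ,SVdB}. Its structure also detects representation type: Skowro\'nski and Weyman \cite{SW} showed that it is a complete intersection for all $d$ exactly when $Q$ is Dynkin or Euclidean.

Replacing $\CC$ by $A_m=\CC[\epsilon]/(\epsilon^{m+1})$ gives the space $\Rep(Q,m,d)$ of locally free representations of $Q$ with multiplicity $m$ and rank vector $d$. The groups $G_{m,d}=G_d(A_m)$ and $S_{m,d}=S_d(A_m)$ acting on it are not reductive in general. Hamilton, Hoskins and Jackson \cite{HHJ} constructed moduli spaces in this setting using Non-Reductive GIT, and their construction has been extended in \cite{HJV,HHJ2}. These methods are designed to bypass the global algebra of invariants, which for a non-reductive group may fail to be finitely generated \cite{Nagata}. They leave open whether the two facts above really break down for quivers with multiplicities. We show that they do, and that the dividing line is the one between tame and wild quivers.

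The analogue of $\SI(Q,d)$ is the algebra of invariants of the derived subgroup of $G_{m,d}$:
\[
\SI(Q,m,d):=\CC[\Rep(Q,m,d)]^{S_{m,d}}.
\]
It contains the \emph{King algebra} $K(Q,m,d)$, spanned by the functions that $G_{m,d}$ multiplies by a character with values in $\CC^\ast$. The two coincide for $m=0$. The obvious elements of $\SI(Q,m,d)$ are the coefficients $f^{(j)}$ in the expansion $f(\Phi)=\sum_{j\leq m} f^{(j)}(\Phi)\epsilon^j$ of a classical semi-invariant $f$.

Invariants of groups of jets were studied systematically by Linshaw, Schwarz and Song \cite{LSS}. They give criteria for such coefficients to generate, and examples where they do not. Linshaw and Song \cite{LS} proved a first fundamental theorem for arcs of vectors and covectors. Etesse \cite{Etesse} proved finite generation for differentially homogeneous polynomials of bounded order, which form the King algebra of a generalised Kronecker quiver in rank $(1,1)$. We know of no earlier quiver for which $\SI(Q,m,d)$ was shown not to be finitely generated.

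\medskip
\noindent\textbf{Main results.} Our first result answers Hilbert's fourteenth problem for these actions.

\begin{mainthm}[Finite generation detects representation type]\label{thmA}
Let $Q$ be a connected quiver with at least three vertices, and fix $m\geq 1$. Then $\SI(Q,m,d)$ is finitely generated for every $d$ if and only if $Q$ is Dynkin or Euclidean. If $Q$ is wild and $\alpha$ is any vector in the interior of its fundamental region, then $\SI(Q,m,n\alpha)$ fails to be finitely generated for all $n\gg0$.
\end{mainthm}

Small counterexamples exist too: Example \ref{ex:small} has rank vector $(4,2)$. The positive half of Theorem \ref{thmA} holds for any number of vertices, in the following precise form.

\begin{mainthm}[Generators in the tame case]\label{thmB}
Let $Q$ be Dynkin or Euclidean, and let $f_1,\dots,f_s$ generate $\SI(Q,d)$. Then $\SI(Q,m,d)$ is generated by the $f_i^{(j)}$ with $0\leq j\leq m$. If $Q$ has no oriented cycles, it is the coordinate ring of the $m$-th jet scheme of $\Spec\SI(Q,d)$, and it is a complete intersection.
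\end{mainthm}

Our last result concerns the King algebra and covers all wild quivers. Give the coefficient of $\epsilon^j$ in a matrix entry \emph{weight} $j$. By Theorem \ref{thmB}, in the tame case all semi-invariants arise from those of weight zero by sums, products and the derivation induced by $d/d\epsilon$. In the wild case no bound on the weight suffices.

\begin{mainthm}[Generators of every weight]\label{thmC}
Let $Q$ be a connected wild quiver and let $w\geq1$. There is a rank vector $d$ and an element of $K(Q,1,d)$ of weight $w$ which does not lie in the differential algebra generated by the elements of $\bigcup_m\SI(Q,m,d)$ of weight less than $w$.
\end{mainthm}

Theorems \ref{thmA} and \ref{thmC} are both proved by finding a suitable Luna slice. For Theorem \ref{thmA} the slice contains a torus representation governed by the eight vertices of a cube. The four long diagonals of the cube give a relation that obstructs finite generation for every $m$. For Theorem \ref{thmC} we count invariants of matrices over the dual numbers. New invariants are forced to exist because the longest increasing subsequence of a random permutation has sharply concentrated length.

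Two questions are not settled here. We do not extend Theorem \ref{thmA} to all quivers with one or two vertices, and we do not decide whether every King algebra $K(Q,m,d)$ is finitely generated; see Remark \ref{rem:limits}.

\subsection*{Structure of the paper} Section \ref{sec:prelim} sets up jets, slices and stable representations. Theorem \ref{thmB} is proved in Section \ref{sec:tame}. Section \ref{sec:cube} treats the torus action attached to the cube, from which we deduce Theorem \ref{thmA} in Section \ref{sec:wild}. Theorem \ref{thmC} is proved in Section \ref{sec:king}.

\begin{conventions}
The base field is $\CC$. Quivers are finite and may have loops and oriented cycles. Oriented cycles, including the Jordan quiver, count as Euclidean. A connected quiver is \emph{wild} if it is neither Dynkin nor Euclidean.
\end{conventions}

\section{Jets, slices and stable representations}\label{sec:prelim}

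\subsection{Invariants of groups of jets}
For a variety $X$ let $X_m$ be its $m$-th jet scheme, so that $X_m(\CC)=X(A_m)$. If $X$ is smooth, then $X_m\to X$ is a bundle of affine spaces. A smooth surjection induces a smooth surjection on jet schemes, and an \'etale morphism $X'\to X$ satisfies $X'_m=X'\times_XX_m$. For an algebraic group $\Gamma$, the group $\Gamma_m$ is an extension of $\Gamma$ by a unipotent group. Note that $\Rep(Q,m,d)=\Rep(Q,d)_m$.

Let $V$ be a representation of $\Gamma$. For a linear coordinate $x$ on $V$, write $x^0,x^1,\dots$ for its coefficients, where $x^j$ has weight $j$. The algebra $\bigcup_m\CC[V_m]$ is graded by weight and by degree, and carries the derivation $\partial x^j=(j+1)x^{j+1}$. Put
\[
I(V,\Gamma)=\bigcup_m\CC[V_m]^{\Gamma_m}=\bigoplus_{w\geq0}I_w,
\]
where $w$ is the weight. For $\xi\in\Lie\Gamma$, the commutator of $\partial$ with the action of $\xi\epsilon^j$ is, up to sign, the action of $j\xi\epsilon^{j-1}$. Hence $\partial$ preserves $I(V,\Gamma)$ when $\Gamma$ is connected.

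\begin{definition}[Decomposable invariants]
For $\Gamma$ connected and $w\geq1$, let
\[
D_w(V,\Gamma):=I_0\cdot\partial I_{w-1}+\sum_{0<a<w}I_a\cdot I_{w-a},
\]
where products denote linear spans. This is the weight $w$ part of the differential algebra generated by the invariants of smaller weight. It is an $I_0$-module, graded by degree.
\end{definition}

\subsection{Slices}
The use of Luna's theorem for groups of jets is due to Linshaw, Schwarz and Song \cite[\S3]{LSS}. We need the following form of it.

\begin{lemma}[Extending invariants from a slice]\label{lem:slice}
Let $V$ be a representation of a reductive group $\Gamma$ and let $f\in\CC[V]$ be a semi-invariant. Suppose that $x\in V_f$ has closed orbit in $V_f$. Let $H=\Gamma_x$, and let $N\subseteq V$ be an $H$-stable subspace with $N\cap T_x(\Gamma x)=0$.
\begin{enumerate}[(i)]
\item For every $F\in\CC[N_m]^{H_m}$ there is an identity
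\[
h\,F=\sum_i g_i\,F_i|_{x+N_m}
\]
with $h,g_i\in\CC[N]^H$ and $h(0)\neq0$, in which each $F_i\in\CC[V_m]$ is a $\Gamma_m$-semi-invariant whose character is a power of that of $f$.
\item If $f$ is invariant and $\CC[V_m]^{\Gamma_m}$ is finitely generated, then so is $\CC[N_m]^{H_m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $H$ is reductive, so $N$ is a direct summand of an $H$-stable complement to $T_x(\Gamma x)$. We can extend $F$ to this complement by projection and restrict the resulting identity to $N$. So assume that $N$ is a complement.

By Luna's slice theorem \cite{Luna} there is $h\in\CC[N]^H$ with $h(0)\neq0$ such that $x+N_h\subseteq V_f$, the induced map $N_h\gitq H\to V_f\gitq\Gamma$ is \'etale, and
\[
X:=\Gamma\times^HN_h\ \cong\ V_f\times_{V_f\gitq\Gamma}N_h\gitq H .
\]
It follows that $X_m\cong(V_f)_m\times_{V_f\gitq\Gamma}N_h\gitq H$. On the other hand $\Gamma_m\times(N_h)_m\to X_m$ is a principal $H_m$-bundle. Invariants commute with flat base change, so restriction gives an isomorphism
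\[
\CC[(V_f)_m]^{\Gamma_m}\otimes_{\CC[V_f]^\Gamma}\CC[N_h]^H\ \cong\ \CC[X_m]^{\Gamma_m}\ =\ \CC[N_m]^{H_m}[h^{-1}].
\]
Now clear powers of $h$ and of $f|_{x+N}$. The latter function is $H$-invariant and non-zero at the origin.

(ii) Take generators of $\CC[N]^H$ and the restrictions of generators of $\CC[V_m]^{\Gamma_m}$. Let $B\subseteq\CC[N_m]^{H_m}$ be the algebra generated by their homogeneous components for the degree. If $F$ is homogeneous, then $hF\in B$ by (i). Its lowest component $h(0)F$ also lies in $B$. Hence $B=\CC[N_m]^{H_m}$.
\end{proof}

We apply this as follows. Let $\rho$ be an integral linear form on $\ZZ^{Q_0}$. A representation is \emph{$\rho$-stable} if $\rho$ vanishes on its dimension vector and is positive on that of every non-zero proper subrepresentation. Let $M_v$ be pairwise non-isomorphic $\rho$-stable representations, and let $x\in V=\Rep(Q,d)$ represent $\bigoplus_vM_v^{\oplus\delta_v}$. By \cite[\S3]{King} there is a $G_d$-semi-invariant $f$ such that $x\in V_f$ and $G_dx$ is closed in $V_f$. The orbit $S_dx$ is closed in $V_f$ too, because $S_d$ is normal in $G_d$ and so its orbits in $G_dx$ all have the same dimension. Moreover $(G_d)_x=\prod_v\GL_{\delta_v}$, and as representations of this group
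\begin{equation}\label{eq:ext}
V/T_x(G_dx)\ \cong\ \bigoplus_{v,v'}\Ext^1(M_v,M_{v'})\otimes\Hom(\CC^{\delta_v},\CC^{\delta_{v'}}).
\end{equation}
Thus for $\Gamma=G_d$ or $\Gamma=S_d$ we may take $N=\Rep(Q',\delta)$ in Lemma \ref{lem:slice}, for any quiver $Q'$ with at most $\dim\Ext^1(M_v,M_{v'})$ arrows from $v$ to $v'$.

\subsection{Stable representations of wild quivers}
Let $\langle\,,\rangle$ be the Euler form of $Q$, and write
\[
(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle,\qquad\{\beta,\gamma\}=\langle\beta,\gamma\rangle-\langle\gamma,\beta\rangle .
\]
Let $C$ be the matrix of $(\,,)$ in the standard basis. A vector $\alpha\in\ZZ_{>0}^{Q_0}$ lies in the \emph{interior of the fundamental region} if all entries of $C\alpha$ are negative. In particular $\langle\alpha,\alpha\rangle<0$. If $Q$ is connected and wild, such vectors exist. Indeed the smallest eigenvalue of $C$ is negative, and it has a positive eigenvector by the Perron--Frobenius theorem.

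The next lemma is a quantitative form of an argument of Kac \cite{Kac}, applied to Schofield's canonical stability condition \cite{Schofield}.

\begin{lemma}[Stability near a ray]\label{lem:stable}
Let $Q$ be connected and wild, let $\alpha$ lie in the interior of the fundamental region, and put $\rho=\{-,\alpha\}$. Let $\nu\in\ZZ^{Q_0}$ satisfy $\rho(\nu)=0$. For all $n\gg0$ there are infinitely many isomorphism classes of $\rho$-stable representations of dimension $\gamma=n\alpha+\nu$.
\end{lemma}

\begin{proof}
Below, $c_1,\dots,c_4$ are positive constants independent of $n$, and $|\cdot|$ is the $\ell^1$-norm. Suppose that a general representation of dimension $\gamma$ has a subrepresentation of dimension $\beta\neq0,\gamma$, and put $\beta'=\gamma-\beta$. The variety of representations equipped with such a subrepresentation has dimension $\dim\Rep(Q,\gamma)+\langle\beta,\beta'\rangle$. Hence $\langle\beta,\beta'\rangle\geq0$, and
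\[
\{\beta,\gamma\}=2\langle\beta,\beta'\rangle-(\beta,\beta')\geq-(\beta,\beta').
\]
With $t_i=\beta_i/\gamma_i\in[0,1]$ we have
\[
-(\beta,\beta')=-\sum_it_i(1-t_i)\gamma_i(C\gamma)_i-\frac12\sum_{i\neq j}C_{ij}\gamma_i\gamma_j(t_i-t_j)^2\ \geq\ c_1n^2\psi(t)
\]
for large $n$, where $\psi(t)=\sum_it_i(1-t_i)+\sum_{C_{ij}<0}(t_i-t_j)^2$. As $Q$ is connected, the only zeros of $\psi$ on the unit cube are $0$ and $\one=(1,\dots,1)$. Near either zero, $\psi$ is at least half the distance to it. By compactness $\psi(t)\geq c_2\min(|t|,|\one-t|)$. Therefore $\{\beta,\gamma\}\geq c_3n\min(|\beta|,|\beta'|)$.

Since $\{\gamma,\nu\}=0$, we also have $|\{\beta,\nu\}|=|\{\beta',\nu\}|\leq c_4\min(|\beta|,|\beta'|)$. So $n\rho(\beta)=\{\beta,\gamma\}-\{\beta,\nu\}>0$ for large $n$. As $\rho(\gamma)=0$, the general representation is $\rho$-stable. No orbit is dense, because $\langle\gamma,\gamma\rangle<0$.
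\end{proof}

If $M$ and $M'$ have dimensions $n\alpha+\nu$ and $n'\alpha+\nu'$ with $\nu,\nu'$ fixed, then
\begin{equation}\label{eq:large}
\dim\Ext^1(M,M')\geq-\langle n\alpha+\nu,n'\alpha+\nu'\rangle\longrightarrow\infty\quad\text{as }n,n'\to\infty .
\end{equation}

\section{Dynkin and Euclidean quivers}\label{sec:tame}

In this section we prove Theorem \ref{thmB}. The first step is contained in \cite[\S3]{LSS}; we include the short proof.

\begin{lemma}[Linshaw--Schwarz--Song]\label{lem:descent}
Let $V$ be a representation of a connected semisimple group $\Gamma$, with quotient $p\colon V\to Y=V\gitq\Gamma$. Every $F\in\CC[V_m]^{\Gamma_m}$ is the pullback of a regular function on $(Y^{\mathrm{sm}})_m$, where $Y^{\mathrm{sm}}$ is the smooth locus of $Y$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is connected and has no non-trivial characters. Hence $\CC[Y]$ is factorial, its prime elements remain prime in $\CC[V]$, and $\CC(Y)=\CC(V)^\Gamma$. By Rosenlicht's theorem and generic smoothness, there is a $\Gamma$-stable dense open $V^\circ\subseteq V$ on which $p$ is smooth and has orbits as its non-empty fibres. The map $\Gamma\times V^\circ\to V^\circ\times_YV^\circ$ is then smooth and surjective, so the non-empty fibres of $p_m$ on $V^\circ_m$ are $\Gamma_m$-orbits. Thus $F$ is the pullback of a rational function $\overline F$ on $(Y^{\mathrm{sm}})_m$.

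Let $V'$ be the locus where $p$ is smooth, and let $Y'=p(V')\subseteq Y^{\mathrm{sm}}$. As $V'_m\to Y'_m$ is smooth and surjective, $\overline F$ is regular on $Y'_m$. If $g\in\CC[Y]$ is prime, then $\{g=0\}\subseteq V$ is a reduced prime divisor mapping onto $\{g=0\}\subseteq Y$. Generic smoothness of this map of divisors shows that $p$ is smooth at the general point of the former. So $Y^{\mathrm{sm}}\setminus Y'$ has codimension at least two, and $\overline F$ extends to $(Y^{\mathrm{sm}})_m$.
\end{proof}

The second ingredient is the presentation of $\SI(Q,d)$ in \cite{SW} (see also \cite{DiTrapano}), which reads as follows once redundant generators are eliminated.

\begin{theorem}[Skowro\'nski--Weyman]\label{thm:SW}
Let $Q$ be Dynkin or Euclidean, without oriented cycles. Then $\Spec\SI(Q,d)$ is either an affine space or a hypersurface $\mu_1+\mu_2+\mu_3=0$ in an affine space, where the $\mu_i$ are non-constant square-free monomials in disjoint sets of variables.
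\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose first that $Q$ has no oriented cycles, and let $Y=\Spec\SI(Q,d)$. We claim that $Y_m$ is a complete intersection in which the complement of $(Y^{\mathrm{sm}})_m$ has codimension at least two. By Theorem \ref{thm:SW}, only the hypersurface case needs an argument.

Consider the multiplication map $A_m^r\to A_m$. Its zero fibre is the union of the linear spaces $\prod_i\epsilon^{a_i}A_m$ with $\sum a_i=m+1$, and so has codimension $m+1$. The map is given by $m+1$ homogeneous polynomials, so it is flat. Hence $(\mu_1,\mu_2,\mu_3)$ induces a flat map from the jets of the ambient space to $A_m^3$. The scheme $Y_m$ is the preimage of the subspace $\{y_1+y_2+y_3=0\}\cong A_m^2$. It is therefore a complete intersection, flat over $A_m^2$. All three monomials vanish at a singular point of $Y$. So the jets based at singular points lie over $(\epsilon A_m)^2$, which has codimension two in $A_m^2$. This proves the claim.

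It follows that $Y_m$ is normal and irreducible, and that $\CC[Y_m]=\CC[(Y^{\mathrm{sm}})_m]$. Lemma \ref{lem:descent} gives $\SI(Q,m,d)=\CC[Y_m]$, which is generated by the $f_i^{(j)}$.

Now let $Q$ be an oriented cycle, and let $a$ be an arrow with target $i$. Add a vertex $i'$ of rank $d_i$, redirect $a$ to end at $i'$, and add an arrow $b\colon i\to i'$. This gives a Euclidean quiver $\widetilde Q$ without oriented cycles, with a rank vector $\widetilde d$. Restriction to $\Phi_b=\mathrm{Id}$ maps $\SI(\widetilde Q,m,\widetilde d)$ to $\SI(Q,m,d)$. This map is surjective: a preimage of $F$ is obtained by substituting $\operatorname{adj}(\Phi_b)\Phi_a$ for $\Phi_a$. It sends the coefficients of classical semi-invariants to coefficients of classical semi-invariants, which completes the proof.
\end{proof}

\section{A torus action attached to the cube}\label{sec:cube}

\subsection{Set-up}
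Fix $m\geq1$. Let $\mathcal E=\{\pm1\}^3$, and for $e\in\mathcal E$ put $\omega_e=(1,e_1,e_2,e_3)\in\CC^4$ and $\chi(e)=e_1e_2e_3$. Let $T\subseteq(\CC^\ast)^{\mathcal E}$ be the subtorus with cocharacter lattice
\[
\Lambda=\Big\{\lambda\in\ZZ^{\mathcal E}\ \Big|\ \sum_e\lambda_e\omega_e=0\Big\}.
\]
The functions $e_1e_2$, $e_1e_3$, $e_2e_3$ and $\chi$ on $\mathcal E$ form a basis of $\Lie T$. The aim of this section is the following result.

\begin{proposition}[The cube action]\label{prop:cube}
Let a diagonalisable group $H$ act on $W=\CC^{\mathcal E}$ through a homomorphism to $(\CC^\ast)^{\mathcal E}$ whose image has identity component $T$. Put $N=W\oplus(W^\ast)^{\oplus(m+1)}$. Then $\CC[N_m]^{H_m}$ is not finitely generated.
\end{proposition}

Let $U=\ker(T_m\to T)$ and $R=\CC[W_m]^U$. Write points of $W_m$ as $(x_e)_{e\in\mathcal E}$ with $x_e\in A_m$. The algebra $R$ is graded by $(u,w)\in\NN^{\mathcal E}\times\NN$, where $u_e$ is the degree in the coefficients of $x_e$ and $w$ is the weight.

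For $m=1$ this is an action of Nagata's type, and $R$ is the Cox ring of the blow-up of $\PP^3$ at the points $[\omega_e]$ \cite{Nagata,Mukai}. Blow-ups of $\PP^3$ at the base points of a net of quadrics were used for Hilbert's fourteenth problem by Totaro \cite[\S7]{Totaro}, through their Mordell--Weil groups. To treat all $m$ at once, we instead study the invariants which are non-zero at one special point. As in Zariski's example \cite{Zariski}, their degrees approach a ray which they never reach.

For $p\in\mathcal E$, let $o_p\in W_m$ be the point with $x_p=x_{-p}=1+\epsilon$ and all other $x_e=1$. The sum $\omega_p+\omega_{-p}=(2,0,0,0)$ is independent of $p$. So the difference $\lambda$ of the indicator functions of $\{\pm p\}$ and $\{\pm q\}$ lies in $\Lambda$, and $\lambda(1+\epsilon)\in U$ takes $o_q$ to $o_p$. Each $F\in R$ therefore has the same value at all the $o_p$, and we call this value $F(o)$. Define the monoid
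\[
\Sigma=\{(u,w)\mid F(o)\neq0\text{ for some }F\in R_{u,w}\}.
\]

\subsection{An obstruction}

\begin{lemma}[The relation between the four diagonals]\label{lem:obstruction}
If $(u,w)\in\Sigma$ and $u_p+u_{-p}=w$ for all $p\in\mathcal E$, then $\sum_e\chi(e)u_e=0$.
\end{lemma}

\begin{proof}
Choose $F\in R_{u,w}$ with $F(o)=1$. Evaluate $F$ at the point with $x_p=1+z\epsilon$, $x_{-p}=1+z'\epsilon$ and all other $x_e=1$. The result is homogeneous of degree $w$ in $(z,z')$. Its degree is at most $u_p$ in $z$ and at most $u_{-p}$ in $z'$. It therefore equals $z^{u_p}(z')^{u_{-p}}$.

Let $\xi_e$ be the vector field on $W_m$ which moves $x_e$ in the direction $\epsilon(1+\epsilon)^{-1}x_e$ and fixes the other coordinates. It commutes with $U$, so $\xi_eF\in R$. At $o_p$ the field $\xi_p$ is $\partial/\partial z$. Hence $(\xi_pF)(o)=u_p$ for all $p$. Since $\chi\in\Lambda$, the field $\sum_e\chi(e)\xi_e$ comes from $\Lie U$, and so it kills $F$. Evaluating at $o$ gives the claim.
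\end{proof}

\subsection{Constructing invariants}

\begin{lemma}[Approaching the forbidden ray]\label{lem:existence}
For each $n\geq1$ there exist $r\geq1$ and $(u,w)\in\Sigma$ such that $u_p+u_{-p}-w=r$ for all $p\in\mathcal E$ and $\sum_e\chi(e)u_e=8rn$.
\end{lemma}

\begin{proof}
Let $X$ be the blow-up of $\PP^3$ at the points $[\omega_e]$, with exceptional divisors $E_e$, and let $L$ be the pullback of the hyperplane class. The three quadrics $t_i^2-t_0^2$ meet transversally in exactly these points. They define a morphism $\pi\colon X\to\PP^2$ with $\pi^\ast\mathcal O(1)=2L-\sum E_e$, which maps each $E_e$ isomorphically onto $\PP^2$. As a set, the fibre $Z=\pi^{-1}[1:1:1]$ is the strict transform of $\{t_1^2=t_2^2=t_3^2\}$. It consists of the four lines joining $[\omega_p]$ to $[\omega_{-p}]$, which meet at $P=[1:0:0:0]$.

Since $\chi(-p)=-\chi(p)$, the divisor $D=L+n\sum_e\chi(e)E_e$ has degree one on each of these lines. So $D$ is ample on $Z$, and hence $\pi$-ample over a neighbourhood of $[1:1:1]$ by \cite[Th\'eor\`eme 4.7.1]{EGA}. For some $r\geq1$ the map $\pi^\ast\pi_\ast\mathcal O(rD)\to\mathcal O(rD)$ is then surjective along $Z$. Choose $s\geq rn$ such that $\pi_\ast\mathcal O(rD)\otimes\mathcal O(s)$ is globally generated. Then $rD+s(2L-\sum E_e)$ has a section which does not vanish at $P$.

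This section is a form $g$ on $\CC^4$ of degree $w=r+2s$, with multiplicity at least $s-rn\chi(e)$ at $[\omega_e]$. Equivalently, $g(y+z\omega_e)$ has degree at most $u_e:=r+s+rn\chi(e)$ in $z$, for all $y$. Therefore
\[
F=\prod_e(x_e^0)^{u_e}\cdot g\Big(\sum_e\frac{x_e^1}{x_e^0}\,\omega_e\Big)
\]
is a polynomial on $W_m$ of degree $(u,w)$. The group $U$ fixes each $x_e^0$ and translates $(x_e^1/x_e^0)_e$ by elements of $\Lambda\otimes\CC$, so $F\in R$. Finally $F(o)=g(2,0,0,0)\neq0$, and $(u,w)$ satisfies the required equalities.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cube}]
Suppose that $\CC[N_m]^{H_m}$ is finitely generated. For each $e$, the coefficients of the $e$-th coordinates in the $m+1$ copies of $W^\ast_m$ form a square matrix of size $m+1$. Let $\Delta_e$ be its determinant. It is $U$-invariant, since $1+\epsilon A_m$ acts unipotently on $A_m$.

The group $(\SL_{m+1})^{\mathcal E}$ acts on $N_m$, the $e$-th factor mixing the $e$-th coordinates of these copies. This action commutes with $H_m$, and its algebra of invariants is $\CC[W_m][\Delta_e:e\in\mathcal E]$. As the unipotent radical of $H_m$ surjects onto $U$, Hilbert's theorem shows that
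\[
B=R[\Delta_e:e\in\mathcal E]^H
\]
is finitely generated. We may take generators of the form $F\prod\Delta_e^{j_e}$ with $F\in R$ homogeneous.

Let $\Sigma'\subseteq\Sigma$ be the set of degrees of the homogeneous $F\in R$ with $F(o)\neq0$ for which some $F\prod\Delta_e^{j_e}$ lies in $B$. It is a finitely generated monoid, generated by the degrees coming from those generators of $B$ which have $F(o)\neq0$. If $F\in R_{u,w}$, then $F^{m+1}\prod\Delta_e^{u_e}\in B$. Hence $(m+1)\Sigma\subseteq\Sigma'$.

Consider the linear map
\[
\varphi(u,w)=\Big((u_p+u_{-p}-w)_{\{\pm p\}},\ \sum_e\chi(e)u_e\Big)\in\ZZ^4\times\ZZ .
\]
The real cone spanned by $\varphi(\Sigma')$ is rational polyhedral, and so closed. By Lemma \ref{lem:existence} it contains $(1,1,1,1,8n)$ for every $n$, so it contains $(0,0,0,0,1)$. A positive integer multiple of this vector then lies in $\varphi(\Sigma')$, contradicting Lemma \ref{lem:obstruction}.
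\end{proof}

\section{Failure of finite generation for wild quivers}\label{sec:wild}

We now realise the cube action on a slice. Let $\Theta$ be the quiver with four \emph{middle} vertices $(e_1,e_2)\in\{\pm1\}^2$ and two \emph{hubs} $h_{+1},h_{-1}$. For each middle vertex it has two arrows
\[
h_{-e_1e_2}\xrightarrow{\ (e_1,e_2,+1)\ }(e_1,e_2)\xrightarrow{\ (e_1,e_2,-1)\ }h_{e_1e_2}.
\]
The labels identify $\Rep(\Theta,\one)$ with $W$. Let $\Theta_m$ be obtained from $\Theta$ by adding $m+1$ reversed copies of each arrow, so that $\Rep(\Theta_m,\one)=W\oplus(W^\ast)^{\oplus(m+1)}$. Put $c_v=1$ at the middle vertices and $c_v=-2$ at the hubs, so that $\sum c_v=0$.

\begin{lemma}\label{lem:torus}
Let $n_v$ be positive integers indexed by the vertices of $\Theta$. Let $H\subseteq(\CC^\ast)^6$ be a closed subgroup with
\[
\Lie H=\Big\{a\ \Big|\ \sum_vn_va_v=0,\ \sum_vc_va_v=0\Big\}.
\]
Then the image of $H$ in $(\CC^\ast)^{\mathcal E}$ has identity component $T$.
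\end{lemma}

\begin{proof}
Adding a constant to $a$ changes neither its action on $W$ nor the second equation. We may therefore replace the first equation by the normalisation $a_{h_{\pm1}}=\pm b$. Then $a$ acts on the arrow $e$ by $b\,e_1e_2+e_3\,a_{(e_1,e_2)}$, and the second equation says that $\sum a_{(e_1,e_2)}=0$. These functions form the span of $e_1e_2$, $e_1e_3$, $e_2e_3$ and $\chi$, which is $\Lie T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thmB} it suffices to prove the last assertion. Let $\rho=\{-,\alpha\}$. Since $Q$ has at least three vertices, there is $\nu\in\ZZ^{Q_0}$ with $\rho(\nu)=0$ which is linearly independent of $\alpha$.

For $n\gg0$, write $n=\sum_vn_v$ with six large integers $n_v$, and put $\gamma_v=n_v\alpha+c_v\nu$. Then $\sum\gamma_v=n\alpha=:d$. By Lemma \ref{lem:stable} and \eqref{eq:large}, there are pairwise non-isomorphic $\rho$-stable representations $M_v$ of dimension $\gamma_v$ with $\dim\Ext^1(M_v,M_{v'})\geq m+1$ for all $v,v'$. Let $x\in\Rep(Q,d)$ represent $\bigoplus M_v$.

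The stabiliser of $x$ in $G_d$ is $(\CC^\ast)^6$. Its stabiliser $H$ in $S_d$ has Lie algebra $\{a\mid\sum a_v\gamma_v=0\}$. As $\alpha$ and $\nu$ are independent, this is the Lie algebra in Lemma \ref{lem:torus}. By \eqref{eq:ext}, Lemma \ref{lem:slice} applies with $\Gamma=S_d$ and $N=\Rep(\Theta_m,\one)$. Proposition \ref{prop:cube} shows that $\CC[N_m]^{H_m}$ is not finitely generated. Hence $\SI(Q,m,d)$ is not finitely generated either.
\end{proof}

\begin{example}[Rank vector $(4,2)$]\label{ex:small}
Let $Q$ have two vertices, one loop at each, and $m+1$ arrows in each direction between them. Take $d=(4,2)$. Let $x$ be a representation in which both loops are diagonal with distinct eigenvalues and all other arrows vanish. It is a sum of six distinct simple representations. Use the four at the first vertex as middle vertices and the other two as hubs. There are $m+1$ independent extensions in each direction between a middle vertex and a hub. The stabiliser of $x$ in $\SL_4\times\SL_2$ is the diagonal torus, whose Lie algebra is that of Lemma \ref{lem:torus} with all $n_v=1$. So $\SI(Q,m,(4,2))$ is not finitely generated.
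\end{example}

\begin{remark}[Limits of the method]\label{rem:limits}
The relation $\sum c_va_v=0$ comes from the determinant conditions defining $S_d$, and it requires stable summands with non-proportional dimension vectors. It is unavailable for the group $G_d$, and for quivers with one vertex. This is why we obtain no statement about finite generation of $K(Q,m,d)$. The argument of the next section needs no such relation.
\end{remark}

\section{Generators of every weight in the King algebra}\label{sec:king}

A function on jets of quiver representations is called \emph{multilinear} if it has degree one in the coefficients of each arrow.

\subsection{Matrices over the dual numbers}
Consider $r$ matrices $X_1,\dots,X_r$ of size $n$ under simultaneous conjugation. Call an invariant of weight one \emph{classical} if it lies in $D_1=I_0\cdot\partial I_0$.

\begin{lemma}\label{lem:count}
For $n\gg0$ there is an $r$ for which some multilinear invariant of weight one is not classical.
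\end{lemma}

\begin{proof}
Let $J_r$ be the space of multilinear invariants of weight zero. By Schur--Weyl duality it is spanned by products of traces indexed by the permutations of $\{1,\dots,r\}$, with one trace for each cycle. Its dimension is $\sum_\lambda(f^\lambda)^2$, where $\lambda$ runs over partitions of $r$ with at most $n$ rows and $f^\lambda$ counts standard tableaux. By the Robinson--Schensted correspondence $\dim J_r=r!\,p_r$, where $p_r$ is the probability that the longest increasing subsequence of a uniformly random permutation of $r$ letters has length $\ell_r\leq n$.

A multilinear $\GL_n$-invariant function of weight one has a unique expression
\begin{equation}\label{eq:eta}
\eta=\sum_{i=1}^ra_i(X_1^0,\dots,X_i^1,\dots,X_r^0),\qquad a_i\in J_r .
\end{equation}
It is invariant under $\GL_n(A_1)$ if and only if $\sum_ia_i(X_1^0,\dots,[\xi,X_i^0],\dots,X_r^0)=0$ for all matrices $\xi$. This is an equation in $J_{r+1}$. So the multilinear invariants of weight one span a space of dimension at least $r\dim J_r-\dim J_{r+1}$.

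By the Leibniz rule, the classical ones are spanned by products of traces in which $\partial$ is applied to one factor. These are indexed by permutations with a marked cycle, of which there are $r!\,(1+\frac12+\dots+\frac1r)$. If the lemma fails for $n$, then
\[
rp_r-(r+1)p_{r+1}\leq1+\log r\qquad\text{for all }r\geq1 .
\]
Put $r_\pm=\lfloor(n\pm\sqrt n)^2/4\rfloor$ and sum over $r_-\leq r<r_+$. This gives
\begin{equation}\label{eq:sum}
r_-p_{r_-}-r_+p_{r_+}\leq(r_+-r_-)(1+\log r_+)=O(n^{3/2}\log n).
\end{equation}
By the theorem of Baik, Deift and Johansson \cite{BDJ}, the variables $(\ell_r-2\sqrt r)/r^{1/6}$ converge in distribution. Since $\sqrt n/r_\pm^{1/6}\to\infty$, we get $p_{r_-}\to1$ and $p_{r_+}\to0$ as $n\to\infty$. So the left side of \eqref{eq:sum} is asymptotic to $n^2/4$, which is impossible for large $n$.
\end{proof}

These invariants owe their existence to the trace identities of $n\times n$ matrices. In this respect they resemble the `fortuitous' cohomology classes of Chang and Lin \cite{CL}.

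\subsection{A cyclic quiver}
Fix $n$ as in Lemma \ref{lem:count}. Let $r$ be minimal such that a non-classical multilinear invariant $\eta$ of weight one exists. In the notation of \eqref{eq:eta}, replace $\eta$ by $\eta-\partial a_1$. Then $\eta$ does not involve $X_1^1$.

Given $w\geq1$, let $\Omega$ be the quiver with vertices $y_j,z_j$ for $j\in\ZZ/w$, arrows $b_j\colon y_j\to z_j$ and $c_j\colon z_j\to y_{j+1}$, and loops $X_{j,2},\dots,X_{j,r}$ at $z_j$. Let $\delta$ be the rank vector equal to $1$ at each $y_j$ and to $n$ at each $z_j$. Put $N=\Rep(\Omega,\delta)$ and
\[
F=\prod_{j\in\ZZ/w}\eta(b_jc_j,X_{j,2},\dots,X_{j,r})\in\CC[N_1].
\]

\begin{proposition}[An indecomposable invariant of weight $w$]\label{prop:cycle}
The function $F$ is a multilinear $G_{1,\delta}$-invariant of weight $w$, and $F\notin D_w(N,G_\delta)$.
\end{proposition}

\begin{proof}
Invariance at the vertices $z_j$ follows from that of $\eta$. Invariance at the $y_j$ holds because $F$ is linear in each $b_j^0$ and $c_j^0$, and involves no other coefficients of these arrows.

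Let $\mathcal P$ be the space of multilinear invariants, of any weight, of the jets of $\GL_n$ acting on a vector $b$, a covector $c$ and matrices $X_2,\dots,X_r$. Let $\mathcal P'\subseteq\mathcal P$ be spanned by $\partial\mathcal P$ and the products $fg$ of the following kind: $f$ is a multilinear invariant of a non-empty subset of the matrices, and $g$ is a multilinear invariant of the remaining variables. We claim that $\widetilde\eta:=\eta(bc,X_2,\dots,X_r)$ does not lie in $\mathcal P'$.

To see this, note that in weights zero and one, the substitution $X_1=bc$ is a bijection on multilinear invariants, for any number of further matrices. In weight zero this is the identification of matrices with $\CC^n\otimes(\CC^n)^\ast$. In weight one, invariance under the scalar $1+\epsilon$ forces the terms containing $b^1$ or $c^1$ to depend only on $b^1c^0+b^0c^1$. The function thus comes from a unique expression \eqref{eq:eta}. That expression is invariant, because its invariance equation is linear in $X_1^0$ and the matrices $b^0c^0$ span. So if $\widetilde\eta\in\mathcal P'$, then $\eta$ is a sum of a derivative and of products of multilinear invariants in fewer than $r$ matrices. By minimality of $r$ it is classical. This contradiction proves the claim.

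Choose a linear form $\lambda$ on $\mathcal P$ which vanishes on $\mathcal P'$ and has $\lambda(\widetilde\eta)=1$. The multilinear elements of $I(N,G_\delta)$ lie in $\mathcal P^{\otimes w}$, and $\lambda^{\otimes w}(F)=1$. It remains to show that $\lambda^{\otimes w}$ kills the multilinear part of $D_w(N,G_\delta)$.

This part is spanned by derivatives of multilinear invariants, and by products $fg$ of invariants which are multilinear in complementary non-empty sets of arrows. Derivatives are killed, by the Leibniz rule. In a product, invariance under the scalars at each vertex forces one factor, say $g$, to involve all the $b_j$ and $c_j$. So $f$ involves only loops, including a loop at some vertex $z_j$. Expanding $f$ and $g$ as sums of products of invariants for the individual groups at $z_1,\dots,z_w$, we see that $fg$ lies in $\mathcal P\otimes\dots\otimes\mathcal P'\otimes\dots\otimes\mathcal P$, with $\mathcal P'$ in position $j$. Hence $\lambda^{\otimes w}(fg)=0$.
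\end{proof}

\subsection{From the cyclic quiver to all wild quivers}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{lem:stable} with $\nu=0$ and by \eqref{eq:large}, we can choose pairwise non-isomorphic $\rho$-stable representations $M_v$ of $Q$, indexed by the vertices of $\Omega$, with two properties. They have a common dimension vector, and $\dim\Ext^1(M_v,M_{v'})\geq r$ for all $v,v'$. Let $x\in V=\Rep(Q,d)$ represent $\bigoplus M_v^{\oplus\delta_v}$. Its stabiliser in $G_d$ is $G_\delta$. By \eqref{eq:ext}, Lemma \ref{lem:slice} applies with $\Gamma=G_d$ and $N=\Rep(\Omega,\delta)$.

The Lie algebra of $G_\delta\cap S_d$ is $\{(\xi_v)\mid\sum_v\tr\xi_v=0\}$. It is complementary in $\Lie G_\delta$ to the line of overall scalars, which acts trivially on $N$. So restriction to $x+N$ maps $I(V,S_d)$ into $I(N,G_\delta)$. It preserves weights and commutes with $\partial$, so it maps $D_w(V,S_d)$ into $D_w(N,G_\delta)$.

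Suppose that every element of $K(Q,1,d)$ of weight $w$ lies in $D_w(V,S_d)$. Apply Lemma \ref{lem:slice}(i) with $m=1$ to the function $F$ of Proposition \ref{prop:cycle}, and take the weight $w$ part of the identity. We find $hF\in D_w(N,G_\delta)$ for some $h\in\CC[N]^{G_\delta}$ with $h(0)\neq0$. Taking the component of lowest degree gives $F\in D_w(N,G_\delta)$, which contradicts Proposition \ref{prop:cycle}.
\end{proof}

\end{document}
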